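# Aggregation under Nonpositive Curvature: Truthfulness and Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of choosing a point of a metric space from the reports of voters who each want the outcome close to their own point. On trees and in Euclidean spaces, median rules are truthful and respect majorities. We determine exactly which nonpositively curved (CAT(0)) spaces admit such a mechanism: those that carry a median algebra compatible with their metric. For an odd number of at least five voters, every such mechanism is a median rule, even though we assume neither anonymity nor continuity. Moreover, we show that the best approximation of the social cost exhibits a gap. It is below 1.547 on every space with a compatible median, including all CAT(0) cube complexes and the space of phylogenetic trees, and asymptotically at least 2 on every other CAT(0) space.

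## 1 Introduction

You coordinate several laboratories that have each reconstructed the evolutionary history of the same group of species, and your joint report has room for a single tree. The laboratories disagree about both the branching pattern and the branch lengths, and each would like the published tree to be close to its own. You want to follow a majority whenever there is one, and you do not want to reward exaggeration. Is there a way to do both?

Choosing a point of a metric space from reported points is known as *facility location* or *spatial aggregation* (Moulin, 1980; Procaccia and Tennenholtz, 2013). A mechanism is *truthful* if no voter can bring the outcome closer to her point by misreporting. On a line, the median is truthful and respects majorities. The same holds for the median of a tree and for the coordinate-wise median of a Euclidean space. On a circle, by contrast, every truthful and onto mechanism is dictatorial (Schummer and Vohra, 2002).

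These results rely on the particular structure of each space, and they leave open which feature of a space makes truthful majority rule possible. In this paper, we answer this question for *CAT(0) spaces*, the geodesic spaces whose triangles are at least as thin as Euclidean ones. This class contains all trees, all convex subsets of Euclidean space, hyperbolic spaces, and the space of phylogenetic trees of Billera et al. (2001). Its members may branch, have a boundary, or be infinite-dimensional.

### 1.1 Our Contributions

We call a space *median-compatible* if it carries a median algebra in which no point of the interval between $a$ and $b$ is farther from $a$ than $b$ is.

**Truthfulness.** We show that a CAT(0) space admits truthful mechanisms that respect majorities if and only if it is median-compatible. In fact, median-compatibility already follows if, for some $q>n/3$, no $q$ of the $n$ voters can overrule the unanimous rest. The fraction $1/3$ cannot be lowered. For odd $n\ge5$, we characterize the mechanisms as well: they are exactly the median mechanisms of compatible median algebras.

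**Approximation.** On every median-compatible space, the median mechanism approximates the minimum sum of distances within $\sqrt{6\sqrt3-8}<1.547$. This extends the Euclidean bound of Gravin and Jia (2025) with no loss in the constant. On every other CAT(0) space, each truthful mechanism has ratio at least $2-\frac{9}{n+3}$.

### 1.2 Related Work

Moulin (1980) characterized truthful mechanisms on the line, and Schummer and Vohra (2002) did so on networks. For the Euclidean plane, Kim and Roush (1984) and Peters et al. (1993) showed that anonymous, unanimous, and truthful mechanisms are coordinate-wise medians with phantom votes. Chen and Wang (2026) studied spheres and other strictly convex surfaces.

The closest work is by Jia (2026). He proved that in every finite-dimensional Euclidean space, truthful mechanisms that are anonymous, unanimous, translation-equivariant, and of bounded individual influence are coordinate-wise order statistics. He also named characterizations without translation equivariance as an open direction. His proof extracts a median operation from the outcomes available to a single voter, and so does ours. However, his argument uses anonymity and Euclidean convexity, neither of which is available here.

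Nehring and Puppe (2007) identified median spaces as the setting in which issue-by-issue majority voting is consistent and truthful. In their model, the betweenness relation is given, and voters may hold a rich family of single-peaked preferences. In ours, each peak comes with a single preference, and the betweenness relation has to be constructed from the mechanism. On the geometric side, Bowditch (2016) built CAT(0) metrics from median metrics of finite rank, whereas we pass from a CAT(0) metric to a median.

## 2 Model and Preliminaries

Let $(X,d)$ be a CAT(0) space, not necessarily complete. We write $[a,b]$ for the unique geodesic segment from $a$ to $b$, and $\angle_p(a,b)$ for the angle at $p$ between $[p,a]$ and $[p,b]$. We use the following standard facts (Bridson and Haefliger, 1999, Chapters II.1–II.3).

- **(G1)** We have $d(a,b)^2\ge d(p,a)^2+d(p,b)^2-2d(p,a)d(p,b)\cos\angle_p(a,b)$. The angles of a triangle sum to at most $\pi$. For fixed $p$, the angle $\angle_p(a,b)$ is continuous in $a,b\ne p$.
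- **(G2)** For $a,b\neq p$, the right derivative at $p$ of $d(\cdot,b)$ along $[p,a]$ is $-\cos\angle_p(a,b)$.
- **(G3)** For any four points, $d(a,a')^2+d(b,b')^2\le d(a,b)^2+d(b,a')^2+d(a',b')^2+d(b',a)^2$.
- **(G4)** If all four angles of a quadrilateral are at least $\pi/2$, its convex hull is isometric to a Euclidean rectangle. We call it a *flat rectangle*.

Suppose that $z$ is a nearest point to $x$ on $[z,y]$. By (G2), we have $\angle_z(x,y)\ge\pi/2$ unless $z\in\{x,y\}$, and so (G1) gives
$$d(x,z)^2+d(z,y)^2\le d(x,y)^2. \tag{1}$$

A *profile* $P=(x_1,\dots,x_n)\in X^n$ lists the votes of $n$ voters, and a *mechanism* is a function $f:X^n\to X$. It is *anonymous* if it is invariant under permuting the votes.

**Truthfulness.** A mechanism $f$ is *truthful* if $d(x_i,f(P))\le d(x_i,f(P'))$ whenever $P'$ differs from $P$ only in the vote of voter $i$.

**Majority and Robustness.** A set of voters is *decisive* if the outcome is $a$ whenever all its members vote $a$. A mechanism is *majoritarian* if every set of more than $n/2$ voters is decisive. It is *$q$-robust* if every set of $n-q$ voters is decisive.

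**Option Sets** (Barberà and Peleg, 1990). Fix the votes outside a set $U$ of voters. The *option set* of $U$ consists of all outcomes that the members of $U$ can produce by choosing their votes. By changing one vote at a time, we obtain two properties of truthful mechanisms.

- **(O1)** If the outcome is $z$ and some voters change their votes to $z$, the outcome remains $z$.
- **(O2)** If all members of $U$ vote $x$, the outcome is a nearest point to $x$ in the option set of $U$.

In particular, a group that is restricted to a common vote has the same option set as before, and it behaves like one voter of a truthful mechanism.

### 2.1 Median Structures

A *median structure* assigns to all $a,b\in X$ an *interval* $I(a,b)\subseteq X$ such that:

- **(M1)** $I(a,a)=\{a\}$ and $I(a,b)=I(b,a)$;
- **(M2)** $c\in I(a,b)$ implies $I(a,c)\subseteq I(a,b)$;
- **(M3)** $I(a,b)\cap I(b,c)\cap I(a,c)$ consists of exactly one point, denoted $\mu(a,b,c)$.

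These are Sholander's (1954) axioms for a median algebra. The structure is *compatible* if
$$d(a,c)\le d(a,b)\qquad\text{for all } c\in I(a,b),$$
and $X$ is *median-compatible* if it has a compatible median structure.

A set is *$I$-convex* if it contains the interval between any two of its points. A *halfspace* is an $I$-convex set with $I$-convex complement. We use the following facts about median algebras (van de Vel, 1993; Roller, 1998).

- Intervals are $I$-convex. If $C\neq\emptyset$ is $I$-convex, the $I$-convex hull of $C\cup\{a\}$ is $\bigcup_{c\in C}I(c,a)$.
- Finitely many pairwise intersecting $I$-convex sets have a common point.
- Any two disjoint $I$-convex sets are separated by a halfspace.

Consequently, $c\in I(a,b)$ if and only if every halfspace containing $a$ and $b$ contains $c$. Likewise, a halfspace contains $\mu(a,b,c)$ if and only if it contains at least two of $a,b,c$.

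Each interval $I(m,p)$ is a distributive lattice with bottom $m$, top $p$, meet $u\wedge v=\mu(m,u,v)$, and join $u\vee v=\mu(p,u,v)$. To see this, identify $u$ with the set of halfspaces that contain $u$ and $p$ but not $m$; meet and join then become intersection and union. In this lattice, $w\in I(u,v)$ means $u\wedge v\le w\le u\vee v$.

**Median Mechanisms.** For odd $n$, the *median mechanism* of $I$ returns the point that lies in every halfspace containing a majority of the votes. This point exists because the $I$-convex hulls of majorities intersect pairwise, and it is unique by separation. For even $n$, we first add one fixed phantom vote.

## 3 Median Mechanisms: Truthfulness

We first show that compatible median structures yield truthful mechanisms. We then prove the converse, and finally use it to identify spaces on which truthful majority rule is impossible.

### 3.1 From Medians to Mechanisms

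**Proposition 1.** *The median mechanism of a compatible median structure is anonymous, majoritarian, and truthful.*

*Proof.* The first two properties follow from the definition. Let $z$ be the outcome when voter $i$ reports $x_i$, and $z'$ the outcome when she misreports. A halfspace containing $x_i$ and $z'$ contains a majority after the misreport. It therefore also contains a majority before the misreport, and so it contains $z$. Thus $z\in I(x_i,z')$, and compatibility gives $d(x_i,z)\le d(x_i,z')$. ∎

Every real tree is median-compatible, with $I(a,b)=[a,b]$. For further examples, let $X\subseteq\mathbb R^k$ be closed under the coordinate-wise median of three points, and let $d$ be the Euclidean length of a shortest path within $X$. Let $I(a,b)$ consist of the points of $X$ that lie between $a$ and $b$ in each coordinate. If $c\in I(a,b)$, the map $x\mapsto\mu(a,c,x)$ sends $X$ to itself, does not lengthen paths, fixes $a$, and sends $b$ to $c$. Hence $I$ is compatible.

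Every finite CAT(0) cube complex has this form, with one coordinate per hyperplane (see Ardila et al., 2012). Infinite cube complexes are then median-compatible too, since any finite set of points lies in a finite convex subcomplex.

The space of phylogenetic trees also has this form. There is one coordinate per split, which records the length of the corresponding edge and is zero if the edge is absent. Two splits that occur in the median of three trees occur together in one of the three, so the median is again a tree. For odd $n$, the median mechanism returns the majority-rule consensus tree of Margush and McMorris (1981) with median edge lengths.

### 3.2 From Mechanisms to Medians

We begin with two voters. The proof of the following lemma is in the appendix, as are all other proofs omitted from the main text.

**Lemma 1.** *Let $g:X^2\to X$ be truthful with $g(a,a)=a$ for all $a$. Write $A(x)=\{g(x,y):y\in X\}$ and $B(y)=\{g(x,y):x\in X\}$. The following statements hold, also with $A$ and $B$ exchanged.*

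1. *$A(x)$ is closed, and $z\in A(x)$ implies $[x,z]\subseteq A(x)$.*
2. *$z\in A(x)$ if and only if $z$ is a nearest point to $x$ in $B(z)$.*
3. *$z\in A(x)$ implies $A(z)\subseteq A(x)$.*

With three voters, the option sets are natural candidates for intervals. The next lemma shows that they form a median structure as soon as they do not depend on the voters' roles.

**Lemma 2.** *Let $g:X^3\to X$ be truthful and majoritarian. Suppose that there is a map $I$ such that, whenever any two voters vote $a$ and $b$ in either order, the option set of the third is $I(a,b)$. Then $I$ is a compatible median structure and $g=\mu$. Moreover:*

1. *$I(a,b)$ is closed and contains $[a,b]$.*
2. *If $c\in I(a,b)$, then $d(a,c)^2+d(c,b)^2\le d(a,b)^2$.*
3. *If $c\in I(a,b)$ and $b'\in I(c,b)$, then $c\in I(a,b')$.*
4. *If $a,a'\in I(b,b')$, $b,b'\in I(a,a')$, and $\{a,a'\}\cap\{b,b'\}=\emptyset$, then $a,b,a',b'$ are consecutive corners of a flat rectangle.*

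The main difficulty is uniqueness in (M3). If it failed, $X$ would contain three flat squares with a common diagonal, and this configuration turns out to be incompatible with truthfulness.

By Proposition 1, the lemma applies to $g=\mu$ for any compatible median structure. Hence properties 1–4 hold for all such structures. We are now ready for our main result.

**Theorem 1.** *Let $2q<n<3q$. A CAT(0) space admits a truthful and $q$-robust mechanism for $n$ voters if and only if it is median-compatible.*

*Proof.* Sufficiency follows from Proposition 1. For necessity, let $f$ be truthful and $q$-robust. Call an ordered partition $(S,T,U)$ of the voters *balanced* if each part has at most $q$ members. Such partitions exist, their parts are nonempty, and any two parts together are decisive. Treating each part as one voter therefore gives a truthful and majoritarian mechanism for three voters.

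Write $O_U(x_S,y_T)$ for the option set of $U$ when $S$ votes $x$ and $T$ votes $y$. Fixing the vote of $S$ and applying Lemma 1(2), we get
$$w\in O_T(x_S,z_U)\iff w\text{ is a nearest point to } z\text{ in } O_U(x_S,w_T). \tag{2}$$
The same holds under every permutation of the three parts.

*Step 1: Moving one voter does not change the option sets.* Let $i\in U$, let $S'=S\cup\{i\}$ and $U'=U\setminus\{i\}$, and suppose that $(S',T,U')$ is balanced as well. A larger group has more options, so for all $x,w,z$,
$$w\in O_{U'}(x_{S'},w_T)\subseteq O_U(x_S,w_T)\quad\text{and}\quad w\in O_S(w_T,z_U)\subseteq O_{S'}(w_T,z_{U'}).$$

Suppose that $w\in O_T(x_S,z_U)$. By (2), $w$ is nearest to $z$ in $O_U(x_S,w_T)$, and hence also in the subset $O_{U'}(x_{S'},w_T)$. Applying (2) again gives $w\in O_T(x_{S'},z_{U'})$.

Conversely, suppose that $w\in O_T(x_{S'},z_{U'})$. Then $w$ is nearest to $x$ in $O_{S'}(w_T,z_{U'})$, and hence in the subset $O_S(w_T,z_U)$. This gives $w\in O_T(x_S,z_U)$.

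Thus, $T$ has the same option sets in both partitions. By (2), these determine the option sets of the other two parts, which therefore also coincide.

*Step 2: Any two balanced partitions are connected by such moves.* Fix a target partition and a voter $i$ who is not yet in her target part. If that part has fewer than $q$ members, move her there. Otherwise, it contains a voter $j$ whose target is a different part. Since $n<3q$, some part has room for $j$, so we can move $j$ there and then move $i$. In both cases, the number of correctly placed voters increases.

It follows that $I(x,y):=O_U(x_S,y_T)$ is the same for all balanced partitions $(S,T,U)$. In particular, it is unchanged when we permute the parts. By Lemma 2, $I$ is a compatible median structure. ∎

Under the full majority requirement, the median structure determines the mechanism on all profiles.

**Theorem 2.** *Let $n\ge5$ be odd. A mechanism on a CAT(0) space is truthful and majoritarian if and only if it is the median mechanism of a compatible median structure. For $n=3$, the same holds among anonymous mechanisms.*

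### 3.3 Spaces without a Median

We now make median-compatibility explicit for two families of spaces.

**Proposition 2.** *A CAT(0) space without flat rectangles is median-compatible if and only if it is a real tree.*

This rules out, for example, hyperbolic spaces of dimension at least two.

**Proposition 3.** *Let $X\subseteq\mathbb R^k$ be convex with nonempty interior. The compatible median structures on $X$ are exactly the coordinate-wise medians, in orthonormal frames, under which $X$ is closed.*

Together with Theorem 2, this shows that for odd $n\ge5$, truthfulness and majority alone characterize the coordinate-wise median on $\mathbb R^k$. It also lets us prove that the fraction $1/3$ in Theorem 1 is best possible.

**Proposition 4.** *The space $X=\{x\in\mathbb R^3_{\ge0}:\|x\|\le1\}$ is not median-compatible, but it admits a truthful and $q$-robust mechanism whenever $n>3q$.*

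## 4 Median Mechanisms: Approximation

Next, we ask how much efficiency truthfulness costs. The *approximation ratio* of $f$ is the infimum of all $\alpha\ge1$ such that
$$\sum_i d(x_i,f(P))\le\alpha\sum_i d(x_i,o)$$
for all profiles $P$ and all $o\in X$.

In Euclidean space, the median is analyzed by splitting squared distances into a sum over coordinates. A general median-compatible space offers no such splitting, and we replace it with a submodular inequality.

**Lemma 3.** *Let $I$ be a compatible median structure. For all $u,v$ in the lattice $I(m,p)$,*
$$d(p,u\wedge v)^2+d(p,u\vee v)^2\le d(p,u)^2+d(p,v)^2.$$

**Theorem 3.** *For every $n$ and every compatible median structure, the median mechanism has approximation ratio at most $\sqrt{6\sqrt3-8}$.*

*Proof.* Let $m$ be the outcome and let $o\neq m$. Put $s_i=\max\{0,\cos\angle_m(x_i,o)\}$, with $s_i=0$ if $x_i=m$. We first show that
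$$\sum_i s_i^2\le n/2. \tag{3}$$

Take $p\in[m,o]$ with $t=d(m,p)>0$, and let $u_i=\mu(m,p,x_i)\in I(m,p)$. A halfspace that contains $p$ but not $m$ contains $u_i$ exactly when it contains $x_i$. It therefore contains at most $\lfloor n/2\rfloor$ of the $u_i$.

Run bubble sort on $u_1,\dots,u_n$, where each comparison replaces a pair $(u,v)$ by $(u\wedge v,u\vee v)$. For each of these halfspaces, this sorts the membership indicators. The first $\lceil n/2\rceil$ resulting points thus lie in none of them and are equal to $m$. By Lemma 3, no comparison increases the sum of squared distances to $p$, so $\sum_i d(p,u_i)^2\ge nt^2/2$. Lemma 2(2) then gives $\sum_i d(m,u_i)^2\le nt^2/2$.

Since $u_i\in I(x_i,p)$, we also have
$$d(x_i,m)-d(x_i,p)\le d(x_i,m)-d(x_i,u_i)\le d(m,u_i).$$
Dividing by $t$, letting $t\to0$, and using (G2) proves (3).

What remains is a one-variable estimate, parallel to the Euclidean one of Gravin and Jia (2025). Let $r_i=d(x_i,m)$, $\delta=d(m,o)$, and $\kappa=\sqrt{6\sqrt3-9}$. By (G1),
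$$d(x_i,o)^2\ge(r_i-\delta s_i)^2+\delta^2(1-s_i^2),$$
so the Cauchy–Schwarz inequality yields
$$\sqrt{1+\kappa^2}\;d(x_i,o)\ge r_i+\delta\Big(\kappa\sqrt{1-s_i^2}-s_i\Big).$$
With $s_0=(\sqrt3-1)/2$, every $s\in[0,1]$ satisfies
$$\kappa^2(1+s)-(1-s)(1+2s)^2=4(s-s_0)^2(s+2s_0)\ge0.$$
Multiplying by $1-s$ and taking square roots gives $\kappa\sqrt{1-s^2}-s\ge1-2s^2$. Summing over the voters and using (3), we obtain $\sqrt{1+\kappa^2}\sum_i d(x_i,o)\ge\sum_i r_i$. ∎

The constant cannot be improved. Jia (2026) showed that it is the best guarantee of deterministic truthful mechanisms that holds uniformly over all Euclidean spaces and all $n$.

On every other CAT(0) space, large electorates must lose substantially more.

**Theorem 4.** *If a CAT(0) space is not median-compatible, every truthful mechanism for $n$ voters has approximation ratio at least $2-\frac{9}{n+3}$.*

*Proof.* Let $q=\lfloor n/3\rfloor+1$. Since $(n-q)/q\ge2-\frac{9}{n+3}$, it suffices to prove the bound $(n-q)/q$. This is trivial if $2q\ge n$.

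Otherwise, Theorem 1 shows that the mechanism is not $q$-robust. Hence there is a profile in which $n-q$ voters vote $x$ and the outcome is some $z\ne x$. By (O1), we may assume that the other $q$ voters vote $z$. The outcome then has total distance $(n-q)\,d(x,z)$, while $x$ has total distance $q\,d(x,z)$. ∎

In particular, for any single $n\ge17$, a CAT(0) space is median-compatible if and only if some truthful mechanism for $n$ voters has ratio below $1.55$.

## 5 Conclusion and Future Work

We have identified the nonpositively curved spaces on which majority rule can be truthful. The condition is the existence of a compatible median algebra, and for odd $n\ge5$ the resulting median mechanisms are the only truthful and majoritarian ones. The same condition separates the spaces with approximation ratio below 1.547 from those with asymptotic ratio at least 2.

Several questions remain. Theorem 1 and Proposition 4 do not cover the boundary case $n=3q$; for instance, does a truthful and majoritarian mechanism for three voters force median-compatibility without anonymity? We also do not determine the optimal ratio on spaces that are not median-compatible. Finally, it would be interesting to know whether every compact median-compatible space is a limit of finite CAT(0) cube complexes with rescaled edges.

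## References

- F. Ardila, M. Owen, and S. Sullivant. Geodesics in CAT(0) cubical complexes. *Advances in Applied Mathematics*, 2012.
- S. Barberà and B. Peleg. Strategy-proof voting schemes with continuous preferences. *Social Choice and Welfare*, 1990.
- L. J. Billera, S. P. Holmes, and K. Vogtmann. Geometry of the space of phylogenetic trees. *Advances in Applied Mathematics*, 2001.
- B. H. Bowditch. Some properties of median metric spaces. *Groups, Geometry, and Dynamics*, 2016.
- M. R. Bridson and A. Haefliger. *Metric Spaces of Non-Positive Curvature*. Springer, 1999.
- S. Chen and P. Wang. Strategy-proof choice on strictly convex frontiers. arXiv:2609.26302, 2026.
- N. Gravin and J. Jia. Approximation guarantees of median mechanism in $\mathbb R^d$. In *STOC*, 2025.
- J. Jia. Strategyproof aggregation in Euclidean spaces: Rigidity and median optimality. arXiv:2609.19394, 2026.
- K. H. Kim and F. W. Roush. Nonmanipulability in two dimensions. *Mathematical Social Sciences*, 1984.
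- T. Margush and F. R. McMorris. Consensus $n$-trees. *Bulletin of Mathematical Biology*, 1981.
- H. Moulin. On strategy-proofness and single peakedness. *Public Choice*, 1980.
- K. Nehring and C. Puppe. The structure of strategy-proof social choice, Part I. *Journal of Economic Theory*, 2007.
- H. Peters, H. van der Stel, and T. Storcken. Range convexity, continuity, and strategy-proofness of voting schemes. *Zeitschrift für Operations Research*, 1993.
- A. D. Procaccia and M. Tennenholtz. Approximate mechanism design without money. *ACM Transactions on Economics and Computation*, 2013.
- M. Roller. *Poc Sets, Median Algebras and Group Actions*. Habilitation thesis, Regensburg, 1998.
- J. Schummer and R. V. Vohra. Strategy-proof location on a network. *Journal of Economic Theory*, 2002.
- M. Sholander. Medians and betweenness. *Proceedings of the American Mathematical Society*, 1954.
- M. van de Vel. *Theory of Convex Structures*. North-Holland, 1993.

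## A Missing Proofs from Section 3

We start with a criterion for a segment to stay inside a set.

**Lemma 4.** *Let $C\subseteq X$ be closed, let $z\in C$, and let $b\in X$. Suppose that every $a\in[z,b]\setminus C$ with $a\neq b$ has a nearest point $w\in C$ with $\angle_a(b,w)\le\pi/2$. Then $[z,b]\subseteq C$.*

*Proof.* Let $\varphi$ be the distance to $C$ along $[z,b]$. It is continuous and starts at zero. By (G2), its upper right derivative is at most zero at every point before $b$ where $\varphi>0$. Hence $\varphi$ never becomes positive. ∎

### Proof of Lemma 1

The roles of the two voters are symmetric, so each part may be used in both versions once it is proved.

*Part 1.* If $y$ lies in the closure of $A(x)$, then $g(x,y)=y$ by (O2). Thus $A(x)$ is closed.

Let $z\in A(x)$ and $a\in[z,x]\setminus A(x)$. The point $w=g(x,a)$ is nearest to $a$ in $A(x)$. Voter 1 could obtain $a$ by voting $a$, so $d(x,w)\le d(x,a)$. By (G1), this implies $\angle_a(x,w)\le\pi/2$. Lemma 4 now gives $[z,x]\subseteq A(x)$.

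As a consequence, any outcome $w=g(x,y)$ is nearest to $y$ on $[w,x]$, so (1) gives
$$d(x,w)^2+d(w,y)^2\le d(x,y)^2. \tag{4}$$

*Part 2.* If $z\in A(x)$, then $g(x,z)=z$, so $z$ is nearest to $x$ in $B(z)$. Conversely, suppose that $z$ is nearest to $x$ in $B(z)$. Then $w=g(x,z)$ satisfies $d(x,w)=d(x,z)$, and (4) forces $w=z$.

*Part 3.* We first claim that
$$u\in A(a),\quad w\in B(a),\quad u,w\ne a\quad\Longrightarrow\quad\angle_a(u,w)\le\pi/2. \tag{5}$$
Let $\rho=d(a,u)$, let $x\in[a,w]$ be at a small distance $\varepsilon>0$ from $a$, and put $p=g(x,u)$. Since $p\in B(u)$, Part 2 gives $d(a,p)\ge\rho$. Hence $d(x,p)\ge\rho-\varepsilon$, while $d(x,u)\le\rho+\varepsilon$. By (4), we get $d(p,u)^2\le4\rho\varepsilon$, so $p\to u$ as $\varepsilon\to0$.

By Part 1, we have $x\in B(a)$. By Part 2, $x$ is therefore nearest to $a$ in $A(x)$, which contains $[x,p]$. Thus $\angle_x(a,p)\ge\pi/2$. The angle sum in the triangle $a,x,p$ then gives $\angle_a(w,p)=\angle_a(x,p)\le\pi/2$. Letting $\varepsilon\to0$ proves (5).

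Now let $x$ be arbitrary, $z\in A(x)$, and $u\in A(z)$. Consider $a\in[z,u]\setminus A(x)$ with $a\ne u$. The point $u$ is nearest to $z$ in $B(u)$, so it is also nearest to $a$ there. Hence $u\in A(a)$. The point $w=g(x,a)$ lies in $B(a)$ and is nearest to $a$ in $A(x)$. By (5) and Lemma 4, we conclude that $u\in A(x)$. ∎

### Proof of Lemma 2

Axiom (M1) is immediate. Fix the vote of one voter at $b$. The other two voters then satisfy the hypothesis of Lemma 1, with $A(\cdot)=B(\cdot)=I(\cdot,b)$, and $b\in I(a,b)$ for all $a$. Lemma 1 gives property 1, axiom (M2), and
$$c\in I(a,b)\iff c\text{ is a nearest point to } a\text{ in } I(c,b). \tag{6}$$

Since $[c,b]\subseteq I(c,b)$, property 2 follows from (6) and (1), and it implies compatibility. For the same reason, $c\in I(a,b)\setminus\{a,b\}$ implies $\angle_c(a,b)\ge\pi/2$, so property 4 follows from (G4). Property 3 follows from (6), because $c\in I(c,b')\subseteq I(c,b)$.

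The outcome $g(x,y,z)$ lies in $I(x,y)\cap I(y,z)\cap I(x,z)$. It remains to show that this intersection cannot contain two distinct points $p$ and $r$. Suppose for contradiction that it does.

*Step 1: Three squares.* Replace $x$ by $g(x,p,r)$, which lies in $I(p,x)\cap I(r,x)\cap I(p,r)$. By property 3, the points $p$ and $r$ remain in all three intervals. After doing the same for $y$ and $z$, we may assume that $x,y,z\in I(p,r)$.

None of $x,y,z$ equals $p$ or $r$. Indeed, suppose that $x=p$. Then $y\in I(p,r)$ and $r\in I(p,y)$, so property 2 gives $y=r$. Similarly $z=r$, and then $p\in I(y,z)=\{r\}$, a contradiction. The other cases are symmetric.

By property 4, the quadrilaterals $xpyr$, $xpzr$, and $ypzr$ are flat rectangles. Comparing opposite sides gives $d(x,p)=d(z,r)=d(y,p)$, and the analogous equalities hold for the other pairs. Thus all three rectangles are squares. Their common center is the midpoint $c$ of $[p,r]$, which is also the midpoint of $[x,y]$, $[x,z]$, and $[y,z]$.

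Moreover, $[c,p]\subseteq I(y,z)$. Indeed, in the square $ypzr$, every point of $[c,p]$ lies on a segment $[s,z]$ with $s\in[y,p]$. By (M2) and property 1, we have $s\in I(y,p)\subseteq I(y,z)$ and $[s,z]\subseteq I(s,z)\subseteq I(y,z)$.

*Step 2: The contradiction.* Let $u=g(x,c,p)$, so that $u\in I(c,x)\cap I(c,p)\cap I(x,p)$. Since $c\in I(x,y)\cap I(x,z)$, property 3 gives $c\in I(u,y)\cap I(u,z)$.

Hence, at the profile $(u,y,z)$, the voters at $y$ and at $z$ can each obtain $c$. The outcome is thus no farther than $c$ from either of them. As $c$ is the midpoint of $[y,z]$, the outcome is $c$.

It follows that $c$ is nearest to $u$ in $I(y,z)$, which contains $[c,p]$. By (1), we get $d(u,c)^2+d(c,p)^2\le d(u,p)^2$. However, $u\in I(c,p)$ gives $d(u,p)\le d(c,p)$. Therefore $u=c$, and in particular $c\in I(x,p)$.

Since $x\in I(r,p)$, property 3 now yields $x\in I(r,c)$, and so $d(r,x)\le d(r,c)$. This is impossible, because the side of a square is longer than half its diagonal. ∎

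### Proof of Theorem 2

One direction is Proposition 1. For the other, the anonymous case $n=3$ follows directly from Lemma 2.

Let $n=2q+1\ge5$, and let $f$ be truthful and majoritarian. Then $f$ is $q$-robust and $n<3q$. Let $I$ be the median structure from the proof of Theorem 1. Suppose for contradiction that $f(P)=z$, while some halfspace $H$ with $z\notin H$ contains $x_1,\dots,x_{q+1}$, after renaming the voters.

Put $y_1=x_1$ and $y_j=\mu(y_{j-1},x_j,z)$ for $j=2,\dots,q+1$, and let $y=y_{q+1}$. Then $y\in H$, so $y\ne z$. By (M2), we also have $y\in I(x_i,z)$ for all $i\le q+1$.

By (O1), we may assume that the last $q$ voters vote $z$ in $P$. Let voter $q+1$ vote $y$ instead of $x_{q+1}$. The first $q$ voters, voter $q+1$, and the last $q$ voters form a balanced partition. Hence the option set of the first $q$ voters is $I(y,z)$. If they all vote $y$, the outcome is $y$.

Now let them return to their votes $x_i$ one at a time. For every $w\in I(y,z)$, Lemma 2(3) gives $y\in I(x_i,w)$. By Lemma 2(2), $y$ is therefore the unique nearest point to $x_i$ in $I(y,z)$. Since voter $i$ can retain the outcome $y$ by keeping her vote, the outcome stays $y$ at every step.

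Thus, at $P$, voter $q+1$ can change the outcome from $z$ to $y$. As $y\in I(x_{q+1},z)$ and $y\ne z$, she strictly prefers $y$ by Lemma 2(2). This contradicts truthfulness. ∎

### Proof of Proposition 2

Real trees were covered in Section 3.1. Conversely, let $I$ be compatible. If $u,v$ were incomparable in a lattice $I(a,b)$, then $u,\,u\wedge v,\,v,\,u\vee v$ would span a flat rectangle by Lemma 2(4). Hence every interval is a chain.

For $w\in I(a,b)$, the closed sets $I(a,w)$ and $I(w,b)$ therefore cover $[a,b]$. Since $[a,b]$ is connected, they meet on it, and their only common point is $w$. Thus $I(a,b)=[a,b]$. By (M3), the three sides of every triangle share a point, so $X$ is a real tree. ∎

### Proof of Proposition 3

Coordinate-wise medians are compatible by Section 3.1. Conversely, let $I$ be compatible, and let $X^\circ$ be the interior of $X$. By Lemma 2(1), $I$-convex sets are convex in the usual sense. Call a hyperplane a *wall* if it meets $X^\circ$ and weakly separates some halfspace of $I$ from its complement in $X$.

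*Step 1: Distinct points $x,y\in X^\circ$ are strictly separated by a wall.* By compatibility and the description of hulls in Section 2.1, the $I$-convex hull of $k+1$ points within distance $\varepsilon$ of $x$ lies within distance $(2k+1)\varepsilon$ of $x$. Sufficiently small simplices around $x$ and $y$ thus have disjoint $I$-convex hulls. Separate these by a halfspace, and separate this halfspace from its complement by a hyperplane.

*Step 2: Distinct walls that meet in $X^\circ$ are orthogonal.* Place the origin at a common point in $X^\circ$. If the walls are not orthogonal, they bound an open wedge $Q$ of angle less than $\pi/2$. Let $H,H'$ be the corresponding halfspaces that contain $Q\cap X$, and pick $b\in Q\cap X$.

In the plane orthogonal to the intersection of the walls, pick $a\in H'\setminus H$ and $c\in H\setminus H'$ near the two boundary rays of $-Q$. We can do this so that $\langle a,c\rangle>0$, and $\langle a,w\rangle\le0$ and $\langle c,w\rangle\le0$ for all $w\in\overline Q$. The point $w=\mu(a,b,c)$ lies in $H\cap H'\subseteq\overline Q$, so $\langle a-w,c-w\rangle>0$. Since $w\in I(a,c)$, this contradicts Lemma 2(2).

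*Step 3: All walls are normal to the axes of one frame.* Every open ball in $X^\circ$ contains a point through which $k$ mutually orthogonal walls pass. To find them, repeatedly separate two points of the ball that lie on all previously chosen walls, and apply Step 2.

Consider a ball of radius $\rho$ in $X^\circ$. Choose such a point $z$ in the concentric ball of radius $\rho/10$, with walls $W_1,\dots,W_k$. Let $W$ be any wall that meets the smaller ball, and write its unit normal $\nu$ in the frame of normals to $W_1,\dots,W_k$. All but at most one $j$ satisfy $\nu_j^2\le1/2$. For each such $j$, the walls $W$ and $W_j$ meet within distance $\sqrt2\rho/5$ of $z$, so $\nu_j=0$ by Step 2. Hence $\nu$ is an axis of the frame. The frame is therefore locally constant, and it is constant because $X^\circ$ is connected.

*Step 4: $\mu$ is the coordinate-wise median.* Applying Step 1 to short segments parallel to the $j$th axis shows that the walls normal to it are dense in the range of the $j$th coordinate on $X$. Suppose that the $j$th coordinate of $\mu(a,b,c)$ differs from the median of $a_j,b_j,c_j$. Then some wall strictly separates $\mu(a,b,c)$ from two of $a,b,c$, which is impossible. ∎

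### Proof of Proposition 4

Fix any orthonormal frame. Choose a unit vector $p$ whose standard coordinates are positive and whose frame coordinates are nonzero. For $j\in\{1,2,3\}$, obtain $p^j$ from $p$ by multiplying its $j$th frame coordinate by $1-C\varepsilon$ and the other two by $1+\varepsilon$. For large $C$ and then small $\varepsilon>0$, all three points lie in $X$. Their coordinate-wise median is $(1+\varepsilon)p\notin X$. By Proposition 3, $X$ is not median-compatible.

For $n>3q$, return the $(q+1)$st smallest vote in each standard coordinate. In each coordinate, at most $q$ votes lie strictly below the outcome. Some vote therefore dominates the outcome in all three coordinates, so the outcome lies in $X$. The mechanism is $q$-robust because $n-q\ge q+1$. It is truthful because a misreport cannot move any coordinate of the outcome closer to the voter's own. ∎

## B Missing Proofs from Section 4

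### Proof of Lemma 3

We need two inequalities. First, if $w\in I(s,t)$, then (G3) for the quadrilateral $y,s,w,t$ and Lemma 2(2) give
$$d(y,w)^2\le d(y,s)^2+d(y,t)^2\qquad\text{for all } y\in X. \tag{7}$$

Second, if $a'\le a$ and $b$ lie in the lattice $I(m,p)$, then
$$d(a'\wedge b,a\wedge b)^2+d(a'\vee b,a\vee b)^2\le d(a',a)^2. \tag{8}$$
To see this, note that $d(s\wedge t,s)=d(t,s\vee t)$ for all $s,t$ in the lattice. This is trivial for comparable $s,t$, and it follows from Lemma 2(4) otherwise. Let $c=a'\vee(a\wedge b)=a\wedge(a'\vee b)$. Taking $(s,t)=(a\wedge b,a')$ and $(s,t)=(a,a'\vee b)$ shows that the two distances on the left of (8) equal $d(a',c)$ and $d(c,a)$. Since $c\in I(a',a)$, Lemma 2(2) gives (8).

Fix positive integers $N$ and $K$. Let $a_0=p,a_1,\dots,a_N=u$ be equally spaced on $[p,u]$, and put $a_i=p$ for $i<0$ and $a_i=u$ for $i>N$. Define $b_j$ on $[p,v]$ in the same way. By Lemma 2(1), both sequences are non-increasing in the lattice.

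Put $c_{i,j}=a_i\wedge b_j$ and $e_{i,j}=a_i\vee b_j$. Then $c_{i+1,j+1}=c_{i+1,j}\wedge c_{i,j+1}$ and $e_{i,j}=e_{i+1,j}\vee e_{i,j+1}$. By (7),
$$\begin{aligned}
d(c_{i,j},c_{i+1,j+1})^2&\le d(c_{i,j},c_{i+1,j})^2+d(c_{i,j},c_{i,j+1})^2,\\
d(e_{i,j},e_{i+1,j+1})^2&\le d(e_{i,j+1},e_{i+1,j+1})^2+d(e_{i+1,j},e_{i+1,j+1})^2.
\end{aligned}$$
Sum both inequalities over all integer pairs $(i,j)$ with $|i-j|\le K$. Only finitely many terms are nonzero.

On the left, there are $2K+1$ diagonals. Along each of them, $c$ moves from $p$ to $u\wedge v$ and $e$ moves from $p$ to $u\vee v$, each in at most $N+K$ nonzero steps. By the triangle and Cauchy–Schwarz inequalities, the left side is at least
$$\frac{2K+1}{N+K}\Big(d(p,u\wedge v)^2+d(p,u\vee v)^2\Big).$$

On the right, the steps from $i$ to $i+1$ involve only the $2K+2$ second indices $i-K,\dots,i+K+1$. For each of these indices, (8) bounds the $c$-term and the $e$-term together by $d(a_i,a_{i+1})^2$. The steps from $j$ to $j+1$ are symmetric. Hence the right side is at most
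$$\frac{2K+2}{N}\Big(d(p,u)^2+d(p,v)^2\Big).$$

Multiplying by $N$, letting $N\to\infty$, and then letting $K\to\infty$ completes the proof. ∎
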